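\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\gV}{{\mathfrak V}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\nr}{{\mathcal N}}
\newcommand{\trc}{{\mathcal T}}
\newcommand{\gl}{{\operatorname{GL}}}
\newcommand{\sst}{{\operatorname{ss}}}
\newcommand{\lam}{\lambda}
\newcommand{\lamb}{\underline{\lambda}}
\newcommand{\mub}{\underline{\mu}}
\newcommand{\md}{d^{\times}\!}
\newcommand{\ac}[1]{\langle{#1}\rangle}

\begin{document}

\title[Pairs of division algebras]
{On the principal part of the zeta function for pairs of division algebras}
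\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{prehomogeneous vector space, global zeta function,
division algebra, Poisson summation formula}

\begin{abstract}
We give a short proof of Taniguchi's formula for the poles and residues of
the global zeta function of the space of pairs in a central division algebra
of dimension $4$ or $9$ over a number field. The theta series of a test
function minus its Fourier transform turns out to be integrable, with
integral zero, and one unfolding of this integral gives the whole formula.
No Eisenstein series, truncation or contour shift is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field, and let $D$ be a non-split central simple
$k$-algebra of dimension $m=n^2$, where $n=2$ or $3$. As $n$ is prime,
$D$ is a division algebra. The natural representation
\begin{equation}\label{space}
G=D^\times\times(D^{\rm op})^\times\times\gl(2),\qquad V=D\otimes k^2
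\end{equation}
is a prehomogeneous vector space, of type $D_4$ for $n=2$ and of type $E_6$
for $n=3$. The theory of Sato and Shintani \cite{sash} attaches a global zeta
function $Z(\Phi,s)$ to each Schwartz--Bruhat function $\Phi$ on $V_\A$.
Our purpose is to give a simpler proof of the following theorem of
Taniguchi \cite{tani}.

\begin{thm}\label{main}
The function $Z(\Phi,s)$ extends meromorphically to $\C$. Its poles are at
most simple and belong to $\{0,2,2m-2,2m\}$. In particular, the only possible
pole with $\Re(s)>2m-2$ is $s=2m$. The residue there is
$\tau(G_1)\gV_2\int_{V_\A}\Phi(x)\,dx$.
\end{thm}

Here $\tau(G_1)$ and $\gV_2$ are the volumes defined in \S\ref{ss:pre}.
All four residues are computed in Theorem \ref{ppf}. Thus we recover both
Theorem 1.2 and Theorem 4.24 of \cite{tani}.

The difficulty is that the unstable points contribute divergent terms when
the Poisson summation formula is integrated over the group. In \cite{tani}
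these terms are treated with the smoothed Eisenstein series of Shintani
\cite{shintani}, in the adelic form of Wright \cite{wright} and Yukie
\cite{yukie}. This requires the continuation, the constant term and growth
estimates of the Eisenstein series of $\gl(2)$, followed by Shintani's lemma
and Yukie's passing principle.

We use the following observation in place of all of these. For $\Phi$
invariant under the standard maximal compact subgroup of $\gl(2)_\A$, the
only obstruction to integrating the theta series $\sum_{x\in V_k}\Phi(gx)$
is the number $\int_{D_\A}\Phi(0,w)\,dw$. The subspace $\{(0,w)\}$ is its own
orthogonal complement, so this number is the same for $\Phi$ and for its
Fourier transform $\widehat\Phi$. Hence the theta series of
$\Phi-\widehat\Phi$ is integrable. By Poisson summation it is odd under an
involution of the group, so its integral is zero. Unfolding this integral
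gives the principal part formula.

Let us mention other related work. Finis and Lapid \cite[\S8]{fila} obtain
continuation past the rightmost pole, and the residue there, for a general
class of spaces. Levy \cite{levy} integrates the Poisson formula by means of
Arthur's truncation, and Getz \cite{getz} computes truncated theta integrals
over $\operatorname{SL}(2)$. By Lemma \ref{strata} below, $Z(\Phi,s)$ is a sum
over $m\times2$ matrices of rank two, and so is an adelic relative of the
series of Koecher \cite{koecher}. For such series Maass \cite{maass} removed
the singular terms with differential operators, and Arakawa found the
residues with Eisenstein series (see \cite{arakawa}). For binary cubic forms,
a simplified computation of the residues is due to Kogiso \cite{kogiso}.
We have not been able to compare that paper with ours, and we claim no
priority for the general idea of making divergent terms cancel. None of the
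results in this paragraph is used below.

In Section \ref{sec:space} we describe the unstable rational points.
In \S\ref{ss:pre} we fix measures and state the standard facts which we
assume, and in \S\ref{ss:gzf} we define $Z(\Phi,s)$ and prove its
convergence. In \S\ref{ss:single} we treat the zeta function of $D$ itself,
which occurs in two of the residues. The cancellation is carried out in
\S\ref{ss:unstable}, and the formula is deduced in \S\ref{ss:ppf}.
The normalizations, Lemma \ref{strata} and the final Mellin transform follow
\cite{tani}. The new steps are Lemma \ref{single} (2) and
\S\ref{ss:unstable}. No result of \cite{tani} is assumed.

We write $\A$ for the adeles of $k$, $\A^0$ for the ideles of absolute value
$1$, and $\sS$ for spaces of Schwartz--Bruhat functions. Put $d=[k:\Q]$.
For $\lam$ in the group $\R_+$ of positive reals, $\lamb$ denotes the idele
with components $\lam^{1/d}$ at the infinite places and $1$ elsewhere, so that
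$|\lamb|=\lam$. We put $\md\lam=d\lam/\lam$, and $f_\lam(x)=f(\lamb x)$ for a
function $f$ on an adelic vector space.

\section{The space of pairs}\label{sec:space}

Let $\trc$ and $\nr$ denote the reduced trace and norm of $D$. We write $W$
for the vector space underlying $D$, and $W_k'=W_k\setminus\{0\}$. An element
$g_1=(g_{11},g_{12})$ of $G_1=D^\times\times(D^{\rm op})^\times$ acts on $W$ by
$g_1w=g_{11}wg_{12}$. With $G_2=\gl(2)$, the action of $G=G_1\times G_2$ on
$V=W\oplus W$ in \eqref{space} is
\[
(g_1,g_2)(x_1,x_2)
=\bigl(g_1(a_{11}x_1+a_{12}x_2),\ g_1(a_{21}x_1+a_{22}x_2)\bigr),
\qquad g_2=(a_{ij}).
\]
A point $x$ is \emph{semi-stable} if the binary form
$F_x(v)=\nr(v_1x_1+v_2x_2)$ has non-zero discriminant, and \emph{unstable}
otherwise. Let $V^\sst$ be the set of semi-stable points. Let
$B_2\subset G_2$ be the lower triangular subgroup, put $P=G_1\times B_2$, and
choose a set $\Gamma\subset G_{2k}$ of representatives for
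$G_{2k}/B_{2k}=G_k/P_k$.

\begin{lem}\label{strata}
\begin{enumerate}[{\rm (1)}]
\item A point $x\in V_k$ is semi-stable if and only if $x_1,x_2$ are linearly
independent over $k$.
\item The map $(\gamma,w)\mapsto\gamma(0,w)$ is a bijection from
$\Gamma\times W_k'$ onto the set of non-zero unstable points of $V_k$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x_1,x_2$ are dependent, $F_x$ is a multiple of the $n$-th power of a
linear form, so $x$ is unstable. Otherwise $z=x_1^{-1}x_2\notin k$ and
$F_x(v)=\nr(x_1)\nr(v_1+v_2z)$. The degree of the field $k[z]$ over $k$
divides the prime $n$, and so equals $n$. Thus $\nr(v_1+z)$ is the minimal
polynomial of $-z$ and has $n$ distinct roots. This gives (1).

By (1), the non-zero unstable points are the non-zero tensors $w\otimes\xi$
with $\xi\in k^2$. Such a tensor determines the line $k\xi$, and
$G_{2k}/B_{2k}$ parametrizes the lines in $k^2$. This gives (2).
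\end{proof}

\section{The global zeta function}

\subsection{Preliminaries}\label{ss:pre}

Let $G_{1\A}^0\subset G_{1\A}$ be defined by $|\nr(g_{11})|=|\nr(g_{12})|=1$,
and $G_{2\A}^0\subset G_{2\A}$ by $|\det g_2|=1$. Put
\[
G_\A^0=G_{1\A}^0\times G_{2\A}^0,\qquad X_i=G_{i\A}^0/G_{ik},\qquad
X=G_\A^0/G_k=X_1\times X_2.
\]
Let $K\subset G_{2\A}^0$ be the product of the groups $\mathrm O(2)$,
$\mathrm U(2)$ and $\gl(2,\mathcal O_v)$ over the real, complex and finite
places. We normalize Haar measures so that $\A/k$, $W_\A/W_k$, $V_\A/V_k$,
$\A^0/k^\times$ and $K$ have volume $1$. In the Iwasawa coordinates
\begin{equation}\label{iwasawa}
g_2=\kappa\,a_\mu
\begin{pmatrix}t_1&0\\0&t_2\end{pmatrix}
\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad
a_\mu=\begin{pmatrix}\mub^{-1}&0\\0&\mub\end{pmatrix},
\end{equation}
with $\kappa\in K$, $\mu\in\R_+$, $t_i\in\A^0$ and $u\in\A$, our Haar measure
on $G_{2\A}^0$ is $dg_2=\mu^2\,d\kappa\,\md\mu\,\md t_1\,\md t_2\,du$.
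We take any Haar measure $dg_1$ on $G_{1\A}^0$ and put $dg=dg_1dg_2$.
Discrete groups carry the counting measure.

Besides Fourier inversion and Poisson summation, we use two classical facts
of reduction theory \cite{godement,weil}.
\begin{enumerate}[(a)]
\item The space $X_1$ is compact. Its volume is denoted by $\tau(G_1)$.
\item There is a compact set $C_2\subset G_{2\A}^0$ such that
$G_{2\A}^0=\bigcup_{\mu>0}C_2a_\mu G_{2k}$. The volume of $X_2$ is finite,
and is denoted by $\gV_2$.
\end{enumerate}
These are the measures and volumes of \cite{tani}. The well-known value
$\gV_2=Z_k(2)/\operatorname{Res}_{s=1}Z_k(s)$, with $Z_k$ the completed
Dedekind zeta function, plays no part in the proof.

Fix a non-trivial character $\ac{\ }$ of $\A/k$ and put
$[x,y]=\trc(x_1y_2+x_2y_1)$. The Fourier transforms of $\Psi\in\sS(W_\A)$ and
$\Phi\in\sS(V_\A)$ are
\[
\Psi^*(w)=\int_{W_\A}\Psi(y)\ac{\trc(wy)}\,dy,\qquad
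\widehat\Phi(x)=\int_{V_\A}\Phi(y)\ac{[x,y]}\,dy.
\]
Our measures are self-dual for these transforms. The map
\[
(g_{11},g_{12},g_2)^\iota=(g_{12}^{-1},g_{11}^{-1},\nu\,{}^tg_2^{-1}\nu),
\qquad \nu=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
is an automorphism of $G_\A^0$ which preserves $G_{1\A}^0$, $G_k$ and $K$.
Having order two, it preserves the measures on $X$ and on $K$. Elements
$g\in G_\A^0$ preserve $dx$ and satisfy $[gx,g^\iota y]=[x,y]$. Therefore
\begin{equation}\label{fourier}
\widehat{\Phi(g\,\cdot)}=\widehat\Phi(g^\iota\,\cdot),\qquad
\widehat{\Phi_\lam}=\lam^{-2m}(\widehat\Phi)_{1/\lam}.
\end{equation}
The same formulas hold on $W_\A$ for $g\in G_{1\A}^0$, with $m$ in place of
$2m$.

We need only one estimate.

\begin{lem}\label{estimate}
Let $r\in\{1,2\}$, $f\in\sS(W_\A^r)$ and $N>m$, and let
$C\subset\gl(W^r)_\A$ be compact. Then, uniformly for $c\in C$ and
$\mu_1,\dots,\mu_r\in\R_+$,
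\[
\sum_{w_1,\dots,w_r\in W_k'}
\bigl|f\bigl(c(\mub_1w_1,\dots,\mub_rw_r)\bigr)\bigr|
\ll(\mu_1\cdots\mu_r)^{-N}.
\]
\end{lem}

\begin{proof}
Fix a norm on $W_\infty=W_k\otimes_\Q\R$. Since $C$ is compact, we have
$|f(cy)|\ll\prod_i(1+\|y_{i,\infty}\|)^{-dN}$ uniformly for $c\in C$, and
$f(cy)=0$ unless the finite part of each $y_i$ lies in a compact open
subgroup independent of $c$. So only the $w_i$ in a fixed lattice
$\Lambda\subset W_\infty$ contribute, and the sum is
\[
\ll\prod_{i=1}^r\Bigl(\mu_i^{-N}
\sum_{w\in\Lambda\setminus\{0\}}\|w\|^{-dN}\Bigr).
\]
The last series converges because $dN>dm=\dim_\R W_\infty$.
\end{proof}

\subsection{Definition and convergence}\label{ss:gzf}

For $\Phi\in\sS(V_\A)$ and a $G_k$-stable set $L\subset V_k$, the series
$\Theta_L(\Phi,g)=\sum_{x\in L}\Phi(gx)$ converges absolutely and defines a
continuous function on $X$.

\begin{defn}
We put $I(\Phi)=\int_X\Theta_{V_k^\sst}(\Phi,g)\,dg$ and
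\[
Z(\Phi,s)=\int_0^\infty\lam^sI(\Phi_\lam)\,\md\lam,\qquad
Z_+(\Phi,s)=\int_1^\infty\lam^sI(\Phi_\lam)\,\md\lam.
\]
\end{defn}

By (a) and (b), every point of $X$ has a representative $g=ca_\mu$ with $c$ in
a fixed compact subset of $G_\A^0$. Both coordinates of a semi-stable point
are non-zero. Hence Lemma \ref{estimate} gives, for every $N>m$,
\[
\sum_{x\in V_k^\sst}|\Phi(\lamb gx)|
\ll(\lam\mu^{-1})^{-N}(\lam\mu)^{-N}=\lam^{-2N}
\qquad(\lam\in\R_+,\ g\in X).
\]
Since $X$ has finite volume, $I(\Phi)$ converges absolutely and $Z_+(\Phi,s)$
is entire. Taking $N$ close to $m$ for $\lam\le1$, we see that $Z(\Phi,s)$
converges absolutely for $\Re(s)>2m$.

\subsection{The zeta function of the division algebra}\label{ss:single}

\begin{defn}
For $\Psi\in\sS(W_\A)$, we put
$\theta(\Psi,\mu,g_1)=\sum_{w\in W_k'}\Psi(\mub g_1w)$ and
\begin{equation}\label{ZW}
Z_W(\Psi,s)=\int_{\R_+\times X_1}\mu^s\,\theta(\Psi,\mu,g_1)\,\md\mu\,dg_1.
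\end{equation}
\end{defn}

Part (1) of the next lemma is classical, and its proof is Tate's
\cite{tate,goja}.

\begin{lem}\label{single}
\begin{enumerate}[{\rm (1)}]
\item The integral \eqref{ZW} converges for $\Re(s)>m$ and extends
holomorphically to $\C\setminus\{0,m\}$. We have
$Z_W(\Psi_\lam,s)=\lam^{-s}Z_W(\Psi,s)$.
\item If $\int_{W_\A}\Psi(w)\,dw=0$, then for all $\Re(s)>0$ the integrand
of \eqref{ZW} is integrable and \eqref{ZW} holds.
\end{enumerate}
\end{lem}

\begin{proof}
By (a) and Lemma \ref{estimate}, $\theta(\Psi,\mu,g_1)\ll\mu^{-N}$ on
$\R_+\times X_1$ for every $N>m$. So the range $\mu\geq1$ contributes an
entire function to \eqref{ZW}. For $\mu\le1$ we use Poisson summation:
\begin{equation}\label{poissonW}
\theta(\Psi,\mu,g_1)
=\mu^{-m}\Psi^*(0)-\Psi(0)+\mu^{-m}\theta(\Psi^*,\mu^{-1},g_1^\iota).
\end{equation}
The last term is $O(\mu^{N-m})$ for every $N>m$, so it too contributes an
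entire function. The other two terms contribute
$\tau(G_1)\bigl(\Psi^*(0)/(s-m)-\Psi(0)/s\bigr)$ for $\Re(s)>m$. Together with
the substitution $\mu\mapsto\mu/\lam$, this proves (1).

If $\Psi^*(0)=0$, then \eqref{poissonW} is bounded for $\mu\le1$. The integral
\eqref{ZW} therefore converges absolutely and is holomorphic for $\Re(s)>0$,
and so agrees there with the continuation.
\end{proof}

\subsection{Cancellation of the divergent terms}\label{ss:unstable}

\begin{defn}
For $\Phi\in\sS(V_\A)$, we define $\cR_W\Phi\in\sS(W_\A)$ by
$\cR_W\Phi(w)=\int_K\Phi(\kappa(0,w))\,d\kappa$, and we put
\[
J(\Phi)=I(\Phi)+Z_W(\cR_W\Phi,2)+\tau(G_1)\gV_2\,\Phi(0).
\]
\end{defn}

Since $m\neq2$, this is a well-defined linear form on $\sS(V_\A)$. If $\Phi$
is $K$-invariant, then $\cR_W\Phi(w)$ is simply $\Phi(0,w)$.

\begin{lem}\label{unfold}
Suppose that $\Phi$ is $K$-invariant and $\int_{W_\A}\Phi(0,w)\,dw=0$. Then
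$\Theta_{V_k}(\Phi,g)$ is integrable on $X$, and its integral is $J(\Phi)$.
\end{lem}

\begin{proof}
The function $\varphi(g)=\sum_{w\in W_k'}\Phi(g(0,w))$ is right
$P_k$-invariant, and Lemma \ref{strata} (2) gives
\begin{equation}\label{three}
\Theta_{V_k}(\Phi,g)
=\Theta_{V_k^\sst}(\Phi,g)+\sum_{\gamma\in G_k/P_k}\varphi(g\gamma)+\Phi(0).
\end{equation}
The first and last terms are integrable, with integrals $I(\Phi)$ and
$\tau(G_1)\gV_2\Phi(0)$. In the coordinates \eqref{iwasawa},
\[
\varphi(g)=\theta\bigl(\cR_W\Phi,\mu,(t_2g_{11},g_{12})\bigr).
\]
When we integrate over $G_\A^0/P_k$, a translation on $X_1$ removes $t_2$, and
the variables $\kappa,t_1,t_2,u$ range over spaces of volume $1$. Thus
\[
\int_{G_\A^0/P_k}|\varphi(g)|\,dg
=\int_{\R_+\times X_1}\mu^2\,|\theta(\cR_W\Phi,\mu,g_1)|\,\md\mu\,dg_1,
\]
which is finite by Lemma \ref{single} (2). By Fubini's theorem the middle term
of \eqref{three} is integrable on $X$, with integral
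$\int_{G_\A^0/P_k}\varphi(g)\,dg$. The same computation without absolute
values shows that this is $Z_W(\cR_W\Phi,2)$.
\end{proof}

\begin{prop}\label{invariance}
We have $J(\Phi)=J(\widehat\Phi)$ for every $\Phi\in\sS(V_\A)$.
\end{prop}

\begin{proof}
Averaging over $K$ does not change $J$, and by \eqref{fourier} it commutes
with the Fourier transform. So we may assume that $\Phi$ and $\widehat\Phi$
are $K$-invariant.

Put $\Psi(y_1)=\int_{W_\A}\Phi(y_1,y_2)\,dy_2$. Since $[(0,w),y]=\trc(wy_1)$,
we have $\widehat\Phi(0,w)=\Psi^*(w)$. By Fourier inversion,
\[
\int_{W_\A}\widehat\Phi(0,w)\,dw=\Psi(0)=\int_{W_\A}\Phi(0,w)\,dw.
\]
Hence Lemma \ref{unfold} applies to $\Phi-\widehat\Phi$. It shows that
$h(g)=\Theta_{V_k}(\Phi-\widehat\Phi,g)$ is integrable on $X$, with integral
$J(\Phi)-J(\widehat\Phi)$. On the other hand, Poisson summation and
\eqref{fourier} give
\[
h(g)=\Theta_{V_k}(\Phi,g)-\Theta_{V_k}(\Phi,g^\iota).
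\]
Thus $h(g^\iota)=-h(g)$. As $\iota$ preserves the measure on $X$, the integral
of $h$ is zero.
\end{proof}

\subsection{The principal part formula}\label{ss:ppf}

\begin{thm}\label{ppf}
For every $\Phi\in\sS(V_\A)$,
\begin{align*}
Z(\Phi,s)&=Z_+(\Phi,s)+Z_+(\widehat\Phi,2m-s)
+\tau(G_1)\gV_2\left(\frac{\widehat\Phi(0)}{s-2m}-\frac{\Phi(0)}{s}\right)\\
&\quad+\frac{Z_W(\cR_W\widehat\Phi,2)}{s-(2m-2)}
-\frac{Z_W(\cR_W\Phi,2)}{s-2}.
\end{align*}
The two terms $Z_+$ are entire, and $Z(\Phi,s)=Z(\widehat\Phi,2m-s)$.
\end{thm}

\begin{proof}
Apply Proposition \ref{invariance} to $\Phi_\lam$. By \eqref{fourier} and
Lemma \ref{single} (1), the result reads
\begin{align*}
I(\Phi_\lam)&=\lam^{-2m}I\bigl((\widehat\Phi)_{1/\lam}\bigr)
+\tau(G_1)\gV_2\bigl(\lam^{-2m}\widehat\Phi(0)-\Phi(0)\bigr)\\
&\quad+\lam^{2-2m}Z_W(\cR_W\widehat\Phi,2)-\lam^{-2}Z_W(\cR_W\Phi,2).
\end{align*}
For $\Re(s)>2m$, integrate this against $\lam^s\,\md\lam$ over $0<\lam\le1$.
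The left side gives $Z(\Phi,s)-Z_+(\Phi,s)$, and the first term on the right
gives $Z_+(\widehat\Phi,2m-s)$. The other terms give the four fractions,
because $\int_0^1\lam^{s-a}\,\md\lam=1/(s-a)$. We saw in \S\ref{ss:gzf} that
$Z_+$ is entire, so the formula continues $Z(\Phi,s)$ to $\C$.

The Fourier transform of $\widehat\Phi$ is $\Phi(-x)$, and $-1\in K$. Hence
the right side of the formula is unchanged under
$(\Phi,s)\mapsto(\widehat\Phi,2m-s)$, which is the functional equation.
\end{proof}

Since $\widehat\Phi(0)=\int_{V_\A}\Phi(x)\,dx$, this also proves
Theorem \ref{main}.

\end{document}
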